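# A short proof of the ACC for F-pure thresholds in bounded embedding dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Sato's theorem that F-pure thresholds satisfy the ascending chain condition when the embedding dimension is bounded and $(p^e-1)(K+\Delta)$ is Cartier for a fixed $e$. The proof works directly on the singular rings and does not assume the regular case. It rests on two elementary lemmas about operators on ideals.

## 1. Introduction

Fix a prime $p$ and integers $e,N\ge 1$, and put $q=p^e$. All rings are commutative of characteristic $p$. We set $\mathfrak a^0=R$ for every ideal $\mathfrak a$ of a ring $R$.

Let $R$ be an $F$-finite Noetherian normal local ring, $\Delta$ an effective $\mathbb Q$-Weil divisor on $\operatorname{Spec}R$, $\mathfrak a$ an ideal, and $t\ge0$ a real number. One calls $(R,\Delta,\mathfrak a^t)$ *sharply $F$-pure* if there are $j\ge1$ and
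$$\psi\in \mathcal C_j:=\operatorname{Hom}_R\big(F^j_*R(\lceil (p^j-1)\Delta\rceil),R\big)$$
with $\psi(F^j_*\mathfrak a^{\lceil t(p^j-1)\rceil})=R$. The pair $(R,\Delta)$ is sharply $F$-pure if this holds for $t=0$. In that case $\operatorname{fpt}(R,\Delta;\mathfrak a)$ is the infimum of the $t$ for which it fails.

**Theorem A** (Sato [Sa2, Main Theorem]). *Consider all $(R,\Delta,\mathfrak a)$ such that*

- *$R$ is an $F$-finite Noetherian normal local ring of embedding dimension at most $N$;*
- *$\Delta$ is effective, $(R,\Delta)$ is sharply $F$-pure, and $(p^e-1)(K_R+\Delta)$ is Cartier;*
- *$\mathfrak a$ is a proper ideal of $R$.*

*The set of their thresholds $\operatorname{fpt}(R,\Delta;\mathfrak a)$ satisfies the ascending chain condition (ACC).*

### Previous work

Blickle, Mustață and Smith [BMS2] proved that limits of $F$-pure thresholds of principal ideals in regular rings of bounded dimension are rational, and they conjectured the ACC in that setting. Sato proved their conjecture in [Sa1], by establishing the ACC on a fixed strongly $F$-regular germ of index prime to $p$.

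The only earlier proof of Theorem A that I know is the one in [Sa2]. It has three main ingredients.

1. The main theorem of [Sa1]. Its proof uses a two-parameter family of approximate test ideals, uniform bounds on stabilization exponents, and the rationality theorem of Schwede and Tucker [ST].
2. A further rationality theorem, proved with perturbed parameter test modules and Serre vanishing on a normalized blowup.
3. $F$-adjunction [Sch], to pass to a regular ambient ring, followed by a second ultraproduct argument.

### What is new

The contribution of this paper is a proof that uses none of those results. It also needs neither normality nor $F$-finiteness, so we state what it proves in that generality.

A map $\phi\colon R\to R$ is *$q^{-1}$-linear* if it is additive and $\phi(x^qy)=x\phi(y)$ for all $x,y$. Such a map sends ideals to ideals. A **triple** $(R,\phi,\mathfrak a)$ consists of

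- a Noetherian local ring $(R,\mathfrak m)$ with $\mathfrak m$ generated by $N$ elements,
- a surjective $q^{-1}$-linear map $\phi\colon R\to R$, and
- an ideal $\mathfrak a\subseteq\mathfrak m$.

Its **threshold** is
$$c(R,\phi,\mathfrak a)=\sup\{\,m/q^n : m\ge0,\ n\ge1,\ \phi^n(\mathfrak a^m)=R\,\}.$$

**Theorem B.** *The set of thresholds of triples is a closed subset of $[0,N]$, consists of rational numbers, and satisfies the ACC.*

The proof has three steps.

- A finiteness lemma (Lemma 1) shows that the threshold $c$ of a triple is rational, and that the inequality "threshold $\ge c$" is certified by two equalities of ideals.
- A persistence lemma (Lemma 2) shows that it suffices to know these equalities modulo an explicit power of $\mathfrak m$.
- A sequence of triples has a limit triple. The certificate for the limit then applies to infinitely many terms, so their thresholds cannot increase strictly.

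Theorem B uses only textbook commutative algebra and a nonprincipal ultrafilter. To deduce Theorem A we also use the standard correspondence between divisors and $q^{-1}$-linear maps, stated in §5.

### Sources of the ideas

Passing to a limit ring is the strategy of [dFM, dFEM] in characteristic zero and of [BMS2, Sa1, Sa2] in characteristic $p$. The limit ring used here is Schoutens's cataproduct [Scho].

Lemma 1 extends the Hartshorne–Speiser–Lyubeznik–Gabber stabilization theorem, in the case of ideals, to totally ordered orbits of several operators. The use of $x^2$ in its proof comes from Gabber's argument [Ga, Lemma 13.1], as adapted in [Bl, §2].

The ideals $\tau(\lambda)$ of §3 and the passage from finiteness to rationality follow [BMS1]. See [Ta, §2] for related results on $F$-pure Cartier modules and locally principal ideals.

The idea that stabilization modulo a high power of $\mathfrak m$ propagates is Sato's [Sa1, Theorem 1.4]. Lemma 2 is a form of it with a short direct proof and no regularity hypothesis.

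## 2. Two lemmas on operators

Let $R$ be a Noetherian ring and $Q>1$ a power of $p$. Write $\mathfrak b^{[Q]}$ for the ideal generated by the $Q$-th powers of the elements of $\mathfrak b$. An **operator of degree $Q$** is a map $T$ from ideals of $R$ to ideals of $R$ such that
$$T(I+J)=T(I)+T(J),\qquad T(\mathfrak b^{[Q]}I)=\mathfrak b\,T(I)$$
for all ideals $I,J,\mathfrak b$.

Operators preserve inclusions. A composite of operators is an operator, and the degrees multiply. If $\phi$ is $q^{-1}$-linear and $n\ge1$, then $I\mapsto\phi^n(\mathfrak a^mI)$ is an operator of degree $q^n$.

Since $\mathfrak b^{[Q]}\subseteq\mathfrak b^Q$, we have
$$\mathfrak b\,T(I)\subseteq T(\mathfrak b^QI).\tag{1}$$
Suppose that $\mathfrak b$ is generated by $r\ge1$ elements. A monomial of degree at least $rQ$ in these generators has some exponent at least $Q$. Thus $\mathfrak b^{m+Q}=\mathfrak b^{[Q]}\mathfrak b^m$ for $m\ge(r-1)Q$, and
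$$T(\mathfrak b^{m+Q})=\mathfrak b\,T(\mathfrak b^m)\qquad\text{for } m\ge (r-1)Q.\tag{2}$$
Applying this $s+1$ times gives
$$T(\mathfrak b^{(s+r)Q})\subseteq \mathfrak b^{s+1}\,T(R)\qquad\text{for } s\ge0.\tag{3}$$

**Lemma 1 (finiteness).** *Let $\mathcal S$ be the smallest set of ideals that contains a given ideal $I_0$ and is stable under finitely many given operators $T_j$. If $\mathcal S$ is totally ordered by inclusion, then it is finite.*

*Proof.* For $x\in R$, call ideals $I,J$ *$x$-close* if $xI\subseteq J$ and $xJ\subseteq I$. If $I,J$ are $x$-close and $J,K$ are $y$-close, then $I,K$ are $xy$-close. Moreover, for every operator $T$,
$$I,J\text{ are }x^2\text{-close}\ \Longrightarrow\ T(I),T(J)\text{ are }x\text{-close}.\tag{4}$$
Indeed, $xT(I)=T(x^QI)\subseteq T(x^2I)\subseteq T(J)$, and likewise with $I$ and $J$ exchanged.

For a partition $\Pi$ of $\mathcal S$ into finitely many parts, let $\mathfrak c_\Pi$ be the ideal of all $x$ such that any two ideals in the same part are $x$-close. Choose $\Pi$ so that $\mathfrak c=\mathfrak c_\Pi$ is maximal among these ideals. Taking common refinements shows that $\mathfrak c$ contains every $\mathfrak c_{\Pi'}$. If $\mathfrak c=R$, then each part is a singleton and we are done. Otherwise, let $\mathfrak p$ be a prime minimal over $\mathfrak c$.

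Each part of $\Pi$ is a chain, so it has a largest member $J$. All its members lie between $\mathfrak cJ$ and $J$, and $(J/\mathfrak cJ)_{\mathfrak p}$ has finite length. Hence the members of $\mathcal S$ have only finitely many localizations at $\mathfrak p$. Choose a finite set $\mathcal F\subseteq\mathcal S$ that contains $I_0$ and represents all these localizations.

Two ideals with the same localization at $\mathfrak p$ are $x$-close for some $x\notin\mathfrak p$. Taking a finite product, we find a single $x\notin\mathfrak p$ such that every $T_j(J)$ with $J\in\mathcal F$ is $x$-close to a member of $\mathcal F$.

We claim that every $I\in\mathcal S$ is $x^2$-close to a member of $\mathcal F$. This holds for $I_0$. If $I$ is $x^2$-close to $J\in\mathcal F$, then by (4) the ideal $T_j(I)$ is $x$-close to $T_j(J)$, which is $x$-close to a member of $\mathcal F$. So the claim holds for $T_j(I)$, and by induction for all of $\mathcal S$.

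The claim gives a finite partition of $\mathcal S$ in which any two ideals in the same part are $x^4$-close. Thus $x^4\in\mathfrak c\subseteq\mathfrak p$, a contradiction. ∎

**Lemma 2 (persistence).** *Let $(R,\mathfrak m)$ be local, with $\mathfrak m$ generated by $N$ elements. Let $T$ be an operator of degree $Q$, and let $M\ge NQ$. If $T(R)\subseteq T^2(R)+\mathfrak m^M$, then $T(R)\subseteq T^k(R)+\mathfrak m^M$ for all $k\ge1$.*

*Proof.* Put $I=T(R)$, so that $I\subseteq T(I)+\mathfrak m^M$. Let $J$ be any ideal that contains $\mathfrak m^M$ but not $I$. We show by induction that for every $k\ge0$ there is an $s\ge0$ with
$$T^k(\mathfrak m^sI)\not\subseteq J\qquad\text{and}\qquad T^k(\mathfrak m^{s+M})\subseteq J.\tag{5}$$
For $k=0$, take $s=0$.

Suppose that (5) holds for $(k,s)$. Increasing $s$ preserves the second condition, and the second condition shows that the first eventually fails. So we may assume in addition that $T^k(\mathfrak m^{s+1}I)\subseteq J$. By the hypothesis and (1),
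$$\mathfrak m^sI\subseteq T(\mathfrak m^{sQ}I)+\mathfrak m^{s+M}.$$
Applying $T^k$ and using (5) gives $T^{k+1}(\mathfrak m^{sQ}I)\not\subseteq J$. By (3),
$$T(\mathfrak m^{sQ+M})\subseteq T(\mathfrak m^{(s+N)Q})\subseteq\mathfrak m^{s+1}I.$$
Applying $T^k$ gives $T^{k+1}(\mathfrak m^{sQ+M})\subseteq J$. Thus (5) holds for $(k+1,sQ)$.

By (5), no such $J$ contains $T^k(R)$. Therefore the ideal $T^k(R)+\mathfrak m^M$ must contain $I$. ∎

## 3. A certificate for the threshold

Let $(R,\phi,\mathfrak a)$ be a triple with threshold $c$. By (3) we have $\phi^n(\mathfrak m^{Nq^n})\subseteq\mathfrak m$, so $0\le c\le N$. Suppose that $\mathfrak a$ is generated by $r\ge1$ elements. For real $\lambda\ge0$, put
$$\tau(\lambda)=\bigcup_{n\ge1}\phi^n\big(\mathfrak a^{\lceil\lambda q^n\rceil}\big).$$
This is an increasing union of ideals, because $\mathfrak a^m=\mathfrak a^m\phi(R)\subseteq\phi(\mathfrak a^{mq})$ by (1). The ideal $\tau(\lambda)$ decreases weakly as $\lambda$ grows, and
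$$\tau(\lambda)=R\ \text{ for }\lambda<c,\qquad \tau(\lambda)\ne R\ \text{ for }\lambda>c,\tag{6}$$
$$\phi(\tau(\lambda))=\tau(\lambda/q),\tag{7}$$
$$\mathfrak a\,\tau(\lambda)=\tau(\lambda+1)\quad\text{for }\lambda\ge r.\tag{8}$$
Here (6) and (7) follow from the definitions, and (8) follows from (2).

**Proposition 3.** *If $c>0$, there are positive integers $a,b,d,n$ such that*
$$c=\frac{d}{q^a(q^b-1)}$$
*and the operator $T(I)=\phi^b(\mathfrak a^dI)$ satisfies*
$$T^n(R)=T^{2n}(R),\qquad \phi^a(T^n(R))=R.\tag{9}$$

*Proof.* We first show that $c$ is rational. Call $\lambda>0$ a *jump* if $\tau$ is not constant on any neighbourhood of $\lambda$.

For $0\le j<q$, let $T_j(I)=\phi(\mathfrak a^{(q-1)r+j}I)$. By (7) and (8),
$$T_j\big(\tau(r+\mu)\big)=\tau\Big(r+\frac{j+\mu}{q}\Big)\qquad\text{for }\mu\ge0.$$
So the orbit of $\tau(r)$ under these operators is the chain
$$\{\tau(\lambda):\lambda\in[r,r+1)\cap\mathbb Z[1/q]\}.$$
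It is finite by Lemma 1. Since $\tau$ is monotone and $\mathbb Z[1/q]$ is dense, there are only finitely many jumps in $(r,r+1)$.

By (6), $c$ is a jump. If $\lambda$ is a jump, then so is $q\lambda$, by (7). If $\lambda>r+1$ is a jump, then so is $\lambda-1$, by (8). Were $c$ irrational, the numbers $r+q^kc-\lfloor q^kc\rfloor$ for large $k$ would be infinitely many distinct jumps in $(r,r+1)$. Hence $c$ is rational.

Choose $a\ge1$ such that $\lambda=q^ac$ exceeds $r$ and has denominator prime to $p$. Choose $b\ge1$ such that $d=(q^b-1)\lambda$ is an integer. For $\mu\ge r$, (7) and (8) give
$$T(\tau(\mu))=\tau\big(\lambda-(\lambda-\mu)q^{-b}\big).$$
Therefore, for every $k\ge1$,
$$\phi^a(T^k(R))\supseteq\phi^a\big(T^k(\tau(r))\big)=\tau\big(c-(\lambda-r)q^{-a-bk}\big)=R,$$
where the last equality is (6). Finally, the chain $R\supseteq T(R)\supseteq T^2(R)\supseteq\cdots$ stabilizes by Lemma 1. So (9) holds for all large $n$. ∎

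## 4. Proof of Theorem B

Fix a nonprincipal ultrafilter on $\mathbb N$. A statement holds for *almost all* $i$ if the set of $i$ for which it holds belongs to the ultrafilter.

**Proposition 4.** *Let $(R_i,\phi_i,\mathfrak a_i)$, $i\in\mathbb N$, be triples with thresholds $c_i$. There is a triple $(R,\phi,\mathfrak a)$ whose threshold $c$ has the following property: for every $\varepsilon>0$,*
$$c\le c_i\le c+\varepsilon\qquad\text{for almost all } i.$$

*Proof.* **Step 1: the limit triple.** Let $\mathfrak m_i$ be the maximal ideal of $R_i$. Let $Z\subseteq\prod_iR_i$ be the ideal of sequences $(x_i)$ such that, for each $s$, we have $x_i\in\mathfrak m_i^s$ for almost all $i$. Put $R=(\prod_i R_i)/Z$. Write $[x_i]$ for the class of $(x_i)$. For ideals $I_i\subseteq R_i$, write $[I_i]$ for the image of $\prod_i I_i$ in $R$.

By (3), $\phi_i(\mathfrak m_i^{(s+N)q})\subseteq\mathfrak m_i^s$. So $\phi([x_i])=[\phi_i(x_i)]$ is a well-defined surjective $q^{-1}$-linear map on $R$, and $\phi([I_i])=[\phi_i(I_i)]$. We use two further rules.

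**(L1)** If $\mathfrak b_i=(y_{1,i},\dots,y_{r,i})$ with $r$ independent of $i$, then $[\mathfrak b_i]=([y_{1,i}],\dots,[y_{r,i}])$ and $[\mathfrak b_iI_i]=[\mathfrak b_i][I_i]$.

This holds because the elements of $\mathfrak b_iI_i$ are exactly the sums $\sum_{j=1}^r y_{j,i}z_{j,i}$ with $z_{j,i}\in I_i$.

**(L2)** If $[I_i]\subseteq[J_i]$, then for each $M$ we have $I_i\subseteq J_i+\mathfrak m_i^M$ for almost all $i$.

Otherwise we could choose $x_i\in I_i$ with $x_i\notin J_i+\mathfrak m_i^M$ for almost all $i$, and then $[x_i]\notin[J_i]$.

Put $\mathfrak m=[\mathfrak m_i]$. By (L1), $\mathfrak m$ is generated by $N$ elements and $\mathfrak m^s=[\mathfrak m_i^s]$. Thus $[x_i]\in\mathfrak m^s$ if and only if $x_i\in\mathfrak m_i^s$ for almost all $i$. It follows that $\mathfrak m$ is proper, that every element outside $\mathfrak m$ is a unit, and that $\bigcap_s\mathfrak m^s=0$.

The local ring $R$ is complete, since a series $\sum_s[y_{s,i}]$ with $y_{s,i}\in\mathfrak m_i^s$ converges to $[\sum_{s\le i}y_{s,i}]$. A complete separated local ring with finitely generated maximal ideal is Noetherian [AM, Corollary 10.25]. Hence, with $\mathfrak a=[\mathfrak a_i]$, we obtain a triple $(R,\phi,\mathfrak a)$. Let $c$ be its threshold.

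Choose $r\ge1$ generators of $\mathfrak a$ and lift them to $\prod_i\mathfrak a_i$. Their components generate ideals $\mathfrak b_i\subseteq\mathfrak a_i$, each with $r$ generators, such that $[\mathfrak b_i]=\mathfrak a$.

**Step 2: the upper bound.** Fix $n\ge1$ and put $m=\lfloor cq^n\rfloor+1$, so that $\phi^n(\mathfrak a^m)\subseteq\mathfrak m$. By (L1) and (L2), for almost all $i$,
$$\phi_i^n(\mathfrak b_i^m)\subseteq\mathfrak m_i\qquad\text{and}\qquad\mathfrak a_i\subseteq\mathfrak b_i+\mathfrak m_i^{q^n}.$$
For such $i$ and every $k\ge1$, these inclusions and (3) give
$$\phi_i^{n+k}\big(\mathfrak a_i^{(m+r+N)q^k}\big)\subseteq\phi_i^{n+k}\big(\mathfrak b_i^{(m+r)q^k}+\mathfrak m_i^{Nq^{n+k}}\big)\subseteq\phi_i^n(\mathfrak b_i^m)+\mathfrak m_i=\mathfrak m_i.$$
So the ideal $\tau((m+r+N)/q^n)$ of the $i$-th triple is proper. By (6),
$$c_i\le c+\frac{1+r+N}{q^n}.$$
Taking $n$ large gives $c_i\le c+\varepsilon$ for almost all $i$.

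**Step 3: the lower bound.** We may assume $c>0$. Take $a,b,d,n$ and $T$ as in Proposition 3. Put $M=Nq^{a+bn}$ and define the operator $T_i(I)=\phi_i^b(\mathfrak b_i^dI)$ on $R_i$. By (L1), $[T_i^k(R_i)]=T^k(R)$ for every $k$. Hence (9) and (L2) give, for almost all $i$,
$$T_i^n(R_i)\subseteq T_i^{2n}(R_i)+\mathfrak m_i^M\qquad\text{and}\qquad\phi_i^a(T_i^n(R_i))=R_i.$$

Fix such an $i$, and let $k$ be any positive multiple of $n$. Lemma 2, applied to the operator $T_i^n$ of degree $q^{bn}$, gives
$$T_i^n(R_i)\subseteq T_i^k(R_i)+\mathfrak m_i^M.$$
Apply $\phi_i^a$. Since $\phi_i^a(\mathfrak m_i^M)\subseteq\mathfrak m_i$ by (3), we obtain $\phi_i^a(T_i^k(R_i))=R_i$.

On the other hand, repeated use of (1), together with $\mathfrak b_i\subseteq\mathfrak a_i$, gives
$$T_i^k(R_i)\subseteq\phi_i^{bk}(\mathfrak a_i^{D}),\qquad D=d\,(1+q^b+\dots+q^{b(k-1)})=cq^a(q^{bk}-1).$$
Thus $\phi_i^{a+bk}(\mathfrak a_i^D)=R_i$, and so $c_i\ge c(1-q^{-bk})$. Letting $k\to\infty$ with $i$ fixed gives $c_i\ge c$. ∎

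*Proof of Theorem B.* By §3, thresholds are rational numbers in $[0,N]$. Suppose that thresholds $c_i$ converge to $t$. The threshold $c$ given by Proposition 4 must equal $t$, because every set in the ultrafilter is infinite. So the set of thresholds is closed.

Moreover, $c_i\ge t$ for infinitely many $i$. A strictly increasing sequence of thresholds would be bounded, hence convergent, and would violate this inequality. ∎

## 5. Proof of Theorem A

Let $(R,\Delta,\mathfrak a)$ be as in Theorem A. We view the elements of $\mathcal C_j$ as $p^{-j}$-linear maps $R\to R$ by restriction. They extend uniquely to the fraction field. We use two standard facts.

**(a)** $\mathcal C_j\circ\mathcal C_k\subseteq\mathcal C_{j+k}$.

Indeed, a map in $\mathcal C_k$ sends $R(\lceil(p^k-1)\Delta\rceil+p^kE)$ into $R(E)$ for every Weil divisor $E$, as one checks at height-one primes. Take $E=\lceil(p^j-1)\Delta\rceil$ and note that $\lceil(p^{j+k}-1)\Delta\rceil\le\lceil(p^k-1)\Delta\rceil+p^kE$.

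**(b)** Since $R$ is local and $(q-1)(K_R+\Delta)$ is Cartier, there is $\phi\in\mathcal C_e$ such that
$$\mathcal C_{en}=\{\,y\mapsto\phi^n(uy) : u\in R\,\}\qquad\text{for all }n\ge1.$$

This is the correspondence between divisors and maps given by duality for Frobenius [Sch, Lemma 3.1 and Theorem 3.11].

We show that $(R,\phi,\mathfrak a)$ is a triple with threshold $\operatorname{fpt}(R,\Delta;\mathfrak a)$.

Suppose that $(R,\Delta,\mathfrak a^t)$ is sharply $F$-pure. Then $\psi(x)=1$ for some $j\ge1$, $\psi\in\mathcal C_j$ and $x\in\mathfrak a^{\lceil t(p^j-1)\rceil}$. By induction on $k$,
$$\psi^k\big(x^{(p^{jk}-1)/(p^j-1)}\big)=1.$$
Take $k=en$. By (a) and (b), $\psi^{en}$ has the form $y\mapsto\phi^{jn}(uy)$. So for every $n\ge1$ there is an integer $m\ge t(q^{jn}-1)$ with $\phi^{jn}(\mathfrak a^m)=R$.

The case $t=0$, which holds by hypothesis, shows that $\phi$ is surjective. Hence $(R,\phi,\mathfrak a)$ is a triple; let $c$ be its threshold. For general $t$ as above, letting $n\to\infty$ gives $t\le c$.

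Conversely, let $0\le t<c$. Choose $m,n$ with $m/q^n>t$ and $\phi^n(\mathfrak a^m)=R$. Then $m\ge\lceil t(q^n-1)\rceil$ and $\phi^n\in\mathcal C_{en}$, so $(R,\Delta,\mathfrak a^t)$ is sharply $F$-pure.

Therefore $\operatorname{fpt}(R,\Delta;\mathfrak a)=c$. The set in Theorem A is thus contained in the set in Theorem B, and it satisfies the ACC. ∎

The same inclusion reproves the rationality theorem [Sa2, Theorem 1.2].

## References

[AM] M. F. Atiyah and I. G. Macdonald, *Introduction to Commutative Algebra*, Addison-Wesley, 1969.

[Bl] M. Blickle, *Test ideals via algebras of $p^{-e}$-linear maps*, J. Algebraic Geom. 22 (2013); arXiv:0912.2255.

[BMS1] M. Blickle, M. Mustață and K. E. Smith, *Discreteness and rationality of F-thresholds*, Michigan Math. J. 57 (2008), 43–61.

[BMS2] M. Blickle, M. Mustață and K. E. Smith, *F-thresholds of hypersurfaces*, Trans. Amer. Math. Soc. 361 (2009), 6549–6565.

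[dFEM] T. de Fernex, L. Ein and M. Mustață, *Shokurov's ACC conjecture for log canonical thresholds on smooth varieties*, Duke Math. J. 152 (2010).

[dFM] T. de Fernex and M. Mustață, *Limits of log canonical thresholds*, Ann. Sci. Éc. Norm. Supér. 42 (2009); arXiv:0710.4978.

[Ga] O. Gabber, *Notes on some t-structures*, in Geometric Aspects of Dwork Theory, de Gruyter, 2004.

[Sa1] K. Sato, *Ascending chain condition for F-pure thresholds on a fixed strongly F-regular germ*, Compos. Math. 155 (2019); arXiv:1710.05331.

[Sa2] K. Sato, *Ascending chain condition for F-pure thresholds with fixed embedding dimension*, Int. Math. Res. Not. (2021); arXiv:1805.07066.

[Scho] H. Schoutens, *The Use of Ultraproducts in Commutative Algebra*, Lecture Notes in Math. 1999, Springer, 2010.

[Sch] K. Schwede, *F-adjunction*, Algebra Number Theory 3 (2009); arXiv:0901.1154.

[ST] K. Schwede and K. Tucker, *Test ideals of non-principal ideals: computations, jumping numbers, alterations and division theorems*, J. Math. Pures Appl. 102 (2014).

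[Ta] D. Takeuchi, *Bernstein–Sato theory for D-modules in positive characteristic*, arXiv:2604.14584 (2026).

Theorem numbers refer to the arXiv versions where these are listed.
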